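# An Energy Minimization Proof of Pattern Existence in Lateral Inhibition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Rufino Ferreira and Arcak on steady state patterns in lateral inhibition networks. The theorem states that an equitable partition of the contact graph supports a nonhomogeneous steady state if the reduced graph is bipartite and the inhibition exceeds a spectral threshold. We obtain this steady state by minimizing the Cohen–Grossberg–Hopfield energy over a cube. The proof needs only first derivatives and the existence of minima on compact sets. It also shows that the bipartite assumption can be dropped.

## I. Introduction

In many developing tissues, a cell that adopts one fate prevents its neighbors from doing the same. Collier et al. [1] modeled this lateral inhibition for the Notch pathway. Arcak [2] generalized the model to a network of input-output systems, gave an instability criterion for the homogeneous steady state, and constructed checkerboard patterns on bipartite graphs.

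Rufino Ferreira and Arcak [3] reached other contact graphs by grouping the cells into the classes of an equitable partition. Their main result [3, Theorem III.2] derives the existence of a pattern from the smallest eigenvalue of the quotient matrix, provided that the graph of the classes is bipartite. Their proof introduces an auxiliary differential equation and changes signs along the bipartition to make it cooperative. It then obtains a positive unstable eigenvector from Perron–Frobenius theory, constructs bounded invariant sets, and invokes a theorem on unstable equilibria of monotone systems [4, Theorem 4.3.3]. We know of no other proof of the general statement. The nonbipartite case is left open in [3], and the bipartite assumption reappears in later work on tissue bilayers [5].

In this paper, we replace the dynamical argument with a minimization. Because the contact graph is undirected, the steady state equations have an energy function. We check that one of its minimizers is a steady state and that the homogeneous state is not a minimizer. No differential equation, Perron–Frobenius theory or fixed point theorem is involved, and the bipartite assumption is never used.

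The energy is the Lyapunov function that Cohen and Grossberg [6] and Hopfield [7] introduced for symmetric neural networks. Finding a nontrivial solution as a minimizer is also a standard technique; see [8] for algebraic systems with a positive definite matrix. Our contribution is to apply these ideas to the theorem of [3], where the matrix is indefinite and the derivative of the nonlinearity may vanish. The closest result we know for nonbipartite graphs is due to Fontan and Altafini [9, Theorem 2], who find the corresponding threshold for signed networks by bifurcation analysis. They assume odd sigmoidal nonlinearities, a simple extreme eigenvalue, and no self-loops. None of these is required here.

Section II recalls the model. Section III contains the theorem, its complete proof, and two examples. Section IV is a supplement that locates the patterns when the reduced graph is bipartite.

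## II. Lateral Inhibition Model

We work in the setting of [3]. The cells are the $N\ge 2$ vertices of a connected undirected graph $\mathcal G$ with contact weights $w_{kl}=w_{lk}\ge 0$. The degrees $d_k$ and the row-stochastic *scaled adjacency matrix* $P$ are

$$
d_k=\sum_l w_{kl}>0,\qquad p_{kl}=w_{kl}/d_k .
$$

Cell $k$ has state $x_k$, scalar input $u_k$ and scalar output $y_k$, and the network evolves according to

$$
\dot x_k=f(x_k,u_k),\qquad y_k=h(x_k),\qquad u=Py. \tag{1}
$$

Under a constant input $s\ge 0$, a cell settles to a unique steady state $S(s)$, with output $T(s):=h(S(s))$. As in [3], the function $T$ is continuously differentiable, positive, bounded, and decreasing on $[0,\infty)$. We read "decreasing" in the weak sense $T'\le 0$, which includes the strict one.

Write $\mathbf T(u)$ for the vector obtained by applying $T$ to each entry of $u$. Steady states of (1) correspond, through $x_k=S(u_k)$, to solutions of

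$$
u=P\,\mathbf T(u). \tag{2}
$$

The only solution with equal entries is $u^*\mathbf 1_N$, where $u^*$ is the unique fixed point of $T$ and $\mathbf 1_N$ is the vector of ones.

## III. Obtaining Steady State Patterns by Minimization

A partition $\pi$ of the cells into classes $O_1,\dots,O_r$ is *equitable* if, for all $i$ and $j$, the sum

$$
\overline p_{ij}:=\sum_{l\in O_j}p_{kl}
$$

is the same for every $k\in O_i$. These sums form the row-stochastic *quotient matrix* $\overline P$. Each solution of the reduced equation

$$
z=\overline P\,\mathbf T(z) \tag{3}
$$

gives a solution of (2) by setting $u_k=z_i$ for $k\in O_i$. We seek a solution different from $z^*:=u^*\mathbf 1_r$.

The quotient inherits the symmetry of the weights. Indeed, with $\overline d_i:=\sum_{k\in O_i}d_k$, we have

$$
\overline w_{ij}:=\overline d_i\,\overline p_{ij}=\sum_{k\in O_i}\sum_{l\in O_j}w_{kl}=\overline w_{ji}. \tag{4}
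$$

Thus $\overline P$ is self-adjoint for the inner product with weights $\overline d_i$, and its eigenvalues are real.

The *reduced graph* $\mathcal G_\pi$ has the classes as vertices, with $O_i$ and $O_j$ adjacent when $i\neq j$ and $\overline w_{ij}>0$. The following statement is [3, Theorem III.2] without its hypothesis that $\mathcal G_\pi$ be bipartite.

**Theorem III.1.** *Let $T$ be as in Section II, let $\pi$ be an equitable partition of $\mathcal G$, and let $\lambda_r$ be the smallest eigenvalue of $\overline P$. If*

$$
|T'(u^*)|\,\lambda_r<-1, \tag{5}
$$

*then (3) has a solution $z\ne z^*$.*

*Proof.* Fix $M>\sup T$. On the cube $K=[0,M]^r$, define $F(z)=\overline P\,\mathbf T(z)-z$ and

$$
E(z)=\frac12\sum_{i,j}\overline w_{ij}\,T(z_i)T(z_j)-\sum_i\overline d_i\int_0^{z_i}s\,T'(s)\,ds .
$$

By (4) and $T'\le0$,

$$
\frac{\partial E}{\partial z_i}(z)=-\overline d_i\,|T'(z_i)|\,F_i(z). \tag{6}
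$$

First, we show that *some minimizer of $E$ on $K$ solves (3).* The minimizers form a nonempty compact set, so we can choose one, $z$, with the least Euclidean norm $\|F(z)\|$. Suppose that $F_i(z)\neq0$. Keeping the other coordinates fixed, slide $z_i$ toward the value $z_i+F_i(z)=(\overline P\,\mathbf T(z))_i\in[0,M]$, by a distance so short that $F_i$ keeps its sign. The point stays in $K$, and by (6) the energy falls at the rate $\overline d_i|T'||F_i|$. Since $E$ is already minimal, $T'$ must vanish throughout the slide. Hence $E$ and $\mathbf T(z)$ do not change. We have reached a minimizer with a smaller $|F_i|$ and the same $F_j$ for $j\ne i$, contrary to the choice of $z$. Therefore $F(z)=0$.

Second, we show that *$z^*$ is not a minimizer.* It is interior to $K$, because $u^*=T(u^*)\in(0,M)$. Let $a=|T'(u^*)|$, and let $v\neq0$ be a real vector with $\overline Pv=\lambda_rv$. Then $F(z^*+tv)=-(1+a\lambda_r)\,tv+o(t)$, so (6) and the continuity of $T'$ give

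$$
\frac{d}{dt}E(z^*+tv)=a(1+a\lambda_r)\,t\sum_i\overline d_iv_i^2+o(t). \tag{7}
$$

By (5), this is negative for all small $t>0$. Thus $z^*$ is not a minimizer, and the solution found in the first step differs from it. $\blacksquare$

*Example 1: Patterns on Arbitrary Graphs*

The partition into single cells is always equitable, and its quotient matrix is $P$. Applying the theorem to it gives the next corollary.

**Corollary III.2.** *Let $\lambda_N$ be the smallest eigenvalue of $P$. If $|T'(u^*)|\lambda_N<-1$, then the network (1) has a nonhomogeneous steady state.* $\blacksquare$

This inequality is the scalar case of the instability criterion in [2, Theorem 1]. For cells with one input and one output, that criterion therefore guarantees a patterned steady state on every contact graph.

*Example 2: A Triangle with Unequal Contacts*

Take three cells with $w_{12}=1$, $w_{13}=2$ and $w_{23}=3$, so that

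$$
P=\begin{bmatrix}0&1/3&2/3\\ 1/4&0&3/4\\ 2/5&3/5&0\end{bmatrix}.
$$

No partition into two classes is equitable, since the two off-diagonal entries in each column differ. The partition with one class cannot satisfy (5), and the partition with three classes has a nonbipartite reduced graph. Hence the theorem of [3] does not apply for any $T$.

The characteristic polynomial of $P$ is $(\lambda-1)(\lambda^2+\lambda+1/5)$, which gives $\lambda_3=-(5+\sqrt5)/10$. By Corollary III.2, a pattern exists when $|T'(u^*)|>(5-\sqrt5)/2$.

## IV. Special Case: Bipartite Reduced Graph

The proof in [3] carries information beyond the statement of the theorem, since its invariant sets lie in two opposite orthants around $z^*$. We recover this information by minimizing over a smaller box.

**Proposition IV.1.** *In addition to the hypotheses of Theorem III.1, suppose that $\mathcal G_\pi$ is bipartite. Choose signs $\sigma_i\in\{1,-1\}$ that are opposite on adjacent classes. Then (3) has a solution with $\sigma_i(z_i-u^*)>0$ for all $i$. Replacing $\sigma$ with $-\sigma$ gives a second solution.*

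*Proof.* We repeat the two steps above on the box

$$
K_\sigma=\{z\in K:\ \sigma_i(z_i-u^*)\ge0\ \text{ for all } i\}.
$$

In the first step, a short slide can leave $K_\sigma$ only if $z_i=u^*$. In that case,

$$
\sigma_iF_i(z)=\sum_{j\ne i}\overline p_{ij}\,\sigma_j\big(u^*-T(z_j)\big), \tag{8}
$$

and every term is nonnegative because $T$ is decreasing. The slide therefore points into $K_\sigma$, and some minimizer $z$ of $E$ on $K_\sigma$ solves (3).

In the second step, we use the direction $\xi_i=\sigma_i|v_i|$, for which $z^*+t\xi\in K_\sigma$ when $t>0$ is small. The choice of signs gives $\overline w_{ij}\xi_i\xi_j\le\overline w_{ij}v_iv_j$ for all $i$ and $j$. The coefficient of $t$ in (7) becomes

$$
a\sum_i\overline d_i\xi_i^2+a^2\sum_{i,j}\overline w_{ij}\xi_i\xi_j\ \le\ a(1+a\lambda_r)\sum_i\overline d_iv_i^2\ <\ 0,
$$

so $z\neq z^*$.

Finally, suppose that $z_i=u^*$ for some $i$. Since $F_i(z)=0$, every term of (8) vanishes, and $T(z_j)=u^*$ for each class $O_j$ adjacent to $O_i$. The monotone function $T$ takes the value $u^*$ only at $u^*$, because $T'(u^*)\neq0$. Thus $z_j=u^*$ for these classes too. As $\mathcal G_\pi$ is connected, it follows that $z=z^*$, a contradiction. $\blacksquare$

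*Example 3: Checkerboard Patterns*

If $\mathcal G$ is itself bipartite, its two sides form an equitable partition with $\overline p_{12}=\overline p_{21}=1$ and $\lambda_2=-1$. When $|T'(u^*)|>1$, Proposition IV.1 gives a solution with $z_1>u^*>z_2$. This is the checkerboard pattern of [2] and [3, Corollary III.3].

## V. Conclusions

We derived the existence theorem of [3] from the single identity (6). This identity rests on the symmetry of the contact weights, which every equitable quotient inherits, so the theorem holds whether or not the reduced graph is bipartite. For the same reason, the proof does not extend to general directed graphs. Like the original theorem, Theorem III.1 asserts neither that all $r$ classes take distinct values nor that the pattern is stable for (1). Sufficient conditions for stability are given in [3, Section V].
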